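# An elementary proof of the sharp Poincaré–Hardy inequality on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Poincaré–Hardy theorem of Berchio, Ganguly and Grillo in full: the inequality, the criticality of the operator, and the sharpness of all three constants. The proof uses one pointwise identity, one family of test functions and Fatou's lemma. We also give short proofs of their two companion theorems, on manifolds with a pole and on the Poincaré–Rellich inequality.

## 1. The theorem and its earlier proofs

Let $N\ge3$, fix $o\in\mathbb H^N$, and let $(r,\sigma)\in(0,\infty)\times\mathbb S^{N-1}$ be polar coordinates about $o$. Functions are real valued, and a prime denotes $\partial_r$. Put

$$
m=\frac{N-1}2,\qquad a=m(m-1)=\frac{(N-1)(N-3)}4,\qquad s=\frac1{\sinh^2r}.
$$

The volume element is $dV=\sinh^{2m}r\,dr\,d\sigma$. We normalise $d\sigma$ to have mass one, which affects no statement. Define

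$$
W=m^2+\frac1{4r^2}+as,\qquad Q(u)=\int\big(|\nabla u|^2-Wu^2\big)\,dV .
$$

**Theorem 1** ([BGG, Theorem 2.1]).

**(a)** $Q(u)\ge0$ for all $u\in C_c^\infty(\mathbb H^N)$.

**(b)** The operator $-\Delta-W$ is critical in $\mathbb H^N\setminus\{o\}$. That is, if $U\ge0$ is measurable and $Q(u)\ge\int Uu^2\,dV$ for all $u\in C_c^\infty(\mathbb H^N\setminus\{o\})$, then $U=0$ almost everywhere.

**(c)** If $c>m^2$, the inequality $\int|\nabla u|^2\,dV\ge c\int u^2\,dV$ fails for some $u\in C_c^\infty(\mathbb H^N)$.

**(d)** If $c>\frac14$, the inequality $\int(|\nabla u|^2-m^2u^2)\,dV\ge c\int r^{-2}u^2\,dV$ fails for some $u\in C_c^\infty(\mathbb H^N)$.

**(e)** If $c>a$ and $\varepsilon>0$, the inequality $\int\big(|\nabla u|^2-m^2u^2-\frac{u^2}{4r^2}\big)\,dV\ge c\int su^2\,dV$ fails for some $u\in C_c^\infty(\{r<\varepsilon\})$.

Parts (c)–(e) need an argument beyond (b). Positive terms have been dropped in (c) and (d), and (e) is local.

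### Earlier proofs

Inequality (a) is due to Akutagawa and Kumura [AK]. They reduce it to the one-dimensional Hardy inequality, and they obtain sharpness at infinity with piecewise linear cut-offs. Other short proofs of (a) use Bessel pairs, which give the exact remainder [FLLM, Theorem 1.4], or Riccati pairs [KKPZ].

The full theorem was first proved in [BGG]. There, (a) comes from a supersolution theorem and an approximation at the pole. Part (b) comes from constructing a second solution of $(-\Delta-W)u=0$ and applying the minimal-growth criterion of [DFP, Proposition 6.1]. Part (d) is obtained from oscillation of radial solutions, or by conformal transfer to a sharp boundary Hardy inequality in the Euclidean ball. Part (e) uses the sharp Euclidean Hardy constant. Extensions are given in [BGGP] and [FP].

The most streamlined proof of (a) together with (b) that I know is that of Fischer and Rose [FR, Theorem 2.5]. It still needs the second solution, a Khas'minskiĭ-type theorem, the equivalence of minimal growth with criticality, and a capacity argument at the pole.

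### What is new

The statements in this paper are those of [BGG]. The contribution is a simpler proof.

- All of (b)–(e) are read off from one exact scaling formula, (4) below, in place of separate arguments. We need no second solution, maximum principle, criticality theory, oscillation theory, capacity or density argument, or previously known sharp constant. The proof of Theorem 1 uses only calculus and Fatou's lemma.
- The Poincaré–Rellich theorem is proved without spherical harmonics. The same test functions give its sharpness in a few lines. This replaces the implicit change of variable and the asymptotic expansions of [BGG, §6.2].

The individual devices are classical. The substitution $u=\varphi w$ is Jacobi's ground state substitution. Our $\varphi$ appears in [AK] and [BGG], and the equality in (3) is the radial identity of [FLLM]. Proving criticality with a null sequence built from logarithmic cut-offs is a standard idea; see [PT], and [JST] for a recent use with Fatou's lemma. No result of these papers is assumed below.

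## 2. Proof of Theorem 1

### The identity

Let

$$
\varphi=\frac{\sqrt r}{\sinh^m r},\qquad g=m\coth r,\qquad h=-\frac{\varphi'}{\varphi}=g-\frac1{2r}.
$$

Since $g^2+g'=m^2(1+s)-ms=m^2+as$, we have

$$
rh^2+(rh)'=r\Big(g^2+g'+\frac1{4r^2}\Big)=rW. \tag{1}
$$

Given $u\in C_c^\infty(\mathbb H^N)$, write $u=\varphi w$ for $r>0$. Then $u^2\sinh^{2m}r=rw^2$ and $u'^2\sinh^{2m}r=r(w'-hw)^2$. Expanding the square and using (1) gives

$$
(u'^2-Wu^2)\sinh^{2m}r=rw'^2-(rhw^2)'. \tag{2}
$$

The left side is bounded because $N\ge3$. The function $rhw^2=hu^2\sinh^{2m}r$ vanishes for large $r$ and is $O(r^{N-2})$ as $r\to0$, so its derivative integrates to zero. As $|\nabla u|^2\ge u'^2$, we obtain

$$
Q(u)\ \ge\ \int(u'^2-Wu^2)\,dV=\iint rw'^2\,dr\,d\sigma , \tag{3}
$$

with equality when $u$ is radial. This proves **(a)**.

### The test functions

For a nonzero $\chi\in C_c^\infty(\mathbb R)$ and $L\ge1$, set

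$$
u_L=\varphi(r)\,\chi\Big(\frac{\log r}{L}\Big)\in C_c^\infty(\mathbb H^N\setminus\{o\}).
$$

By (3) and the substitution $r=e^{Lt}$,

$$
Q(u_L)=\frac1L\int_{\mathbb R}\dot\chi(t)^2\,dt,\qquad \int\frac{u_L^2}{r^2}\,dV=L\int_{\mathbb R}\chi(t)^2\,dt, \tag{4}
$$

where a dot denotes $d/dt$. As $L\to\infty$, the first quantity tends to $0$ and the second to $\infty$. It remains only to choose the position of $\chi$.

**Proof of (b).** Take $\chi(0)=1$. Then $u_L\to\varphi$ pointwise, and Fatou's lemma gives

$$
\int U\varphi^2\,dV\le\liminf_{L\to\infty}\int Uu_L^2\,dV\le\lim_{L\to\infty}Q(u_L)=0 .
$$

Since $\varphi>0$, we get $U=0$ almost everywhere.

**Proof of (c) and (d).** Take $\chi$ supported in $(1,2)$, so that $u_L$ is supported in $\{r>e^L\}$. Then $\int su_L^2\,dV\le\|\chi\|_\infty^2\int_{e^L}^\infty rs\,dr\to0$. Hence

$$
\int\Big(|\nabla u_L|^2-m^2u_L^2-\frac{u_L^2}{4r^2}\Big)dV=Q(u_L)+a\int su_L^2\,dV\longrightarrow0 . \tag{5}
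$$

Since $\int r^{-2}u_L^2\,dV\to\infty$, this proves (d). It also proves (c), because $\int u_L^2\,dV\ge e^{2L}\int r^{-2}u_L^2\,dV$.

**Proof of (e).** Take $\chi$ supported in $(-2,-1)$, so that $u_L$ is supported in $\{r<e^{-L}\}$. This ball lies in $\{r<\varepsilon\}$ for large $L$, and on it $\sinh r\le2r$. By (4),

$$
Q(u_L)-(c-a)\int su_L^2\,dV\le Q(u_L)-\frac{c-a}4\int\frac{u_L^2}{r^2}\,dV\longrightarrow-\infty .\qquad\blacksquare
$$

This completes the proof of the main theorem. The remaining sections treat the other two theorems of [BGG].

## 3. Manifolds with a pole

Let $\psi\in C^2[0,\infty)$ be positive on $(0,\infty)$, with $\psi(0)=\psi''(0)=0$ and $\psi'(0)=1$. Put

$$
W_\psi=m\frac{\psi''}{\psi}+a\frac{\psi'^2}{\psi^2}+\frac1{4r^2}.
$$

In [BGG] the middle term is written as $a(\psi'^2-1)/\psi^2+a/\psi^2$.

**Theorem 2** ([BGG, Theorem 2.5]). Let $M$ be a Riemannian manifold of dimension $N\ge3$ with a pole $o$, meaning that $\exp_o$ is a diffeomorphism. Then

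$$
\int_M|\nabla u|^2\,dV\ge\int_MW_\psi u^2\,dV\qquad\text{for all }u\in C_c^\infty(M)
$$

in each of the following cases.

**(i)** $M$ is the model with metric $dr^2+\psi(r)^2g_{\mathbb S^{N-1}}$. In this case $-\Delta-W_\psi$ is also critical, in the sense of Theorem 1(b).

**(ii)** The radial sectional curvatures of $M$ are at most $-\psi''/\psi$, and $(N-2)\psi'+(N-1)r\psi''\ge0$. The last condition holds in particular if $\psi$ is convex.

*Proof.* In Section 2, replace $\sinh r$ by $\psi$ and take $g=m\psi'/\psi$. Then $g^2+g'+1/(4r^2)=W_\psi$, so (1) and (2) hold with $W_\psi$.

In case (i), the proofs of (a) and (b) apply word for word. If $\psi$ is only $C^2$, then so is $u_L$, and the inequality assumed in (b) extends to $u_L$ by mollification and Fatou's lemma.

In case (ii), write $dV=\theta(r,\sigma)\,\psi^{2m}\,dr\,d\sigma$. As in [BGG], we use the Laplacian comparison theorem [GW]: under the stated curvature bound, $\Delta r\ge(N-1)\psi'/\psi$. Since $\Delta r=\partial_r\log(\theta\psi^{2m})$, this says that $\theta'\ge0$.

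Also $h\ge0$. Indeed, $2r\psi h=(N-1)r\psi'-\psi$ vanishes at $0$ and has derivative $(N-2)\psi'+(N-1)r\psi''\ge0$.

Now multiply (2) by $\theta$, which is bounded near $o$, and integrate by parts:

$$
\int_M(u'^2-W_\psi u^2)\,dV=\iint\big(rw'^2\,\theta+rhw^2\,\theta'\big)\,dr\,d\sigma\ge0 .\qquad\blacksquare
$$

## 4. The Poincaré–Rellich inequality

**Theorem 3** ([BGG, Theorem 3.1]). Let $N\ge5$. For all $u\in C_c^\infty(\mathbb H^N)$,

$$
\int(\Delta u)^2\,dV\ge\int\Big(m^4+\frac{m^2}{2r^2}+\frac9{16r^4}+2a(m^2-1)\,s+a\big(a-\tfrac32\big)s^2\Big)u^2\,dV. \tag{6}
$$

Neither $m^4$ nor $m^2/2$ can be increased, even if all the terms following it are dropped.

These are the constants of [BGG], since $m^4=\frac{(N-1)^4}{16}$, $\frac{m^2}2=\frac{(N-1)^2}8$, and

$$
2a(m^2-1)=\frac{(N^2-1)(N-3)^2}8,\qquad a\big(a-\tfrac32\big)=\frac{(N-1)(N-3)(N^2-4N-3)}{16}.
$$

*Proof.* As in [BGG], put $v=u\sinh^mr$. Let $\nabla_\sigma$ and $\Delta_\sigma$ be the gradient and Laplacian of the unit sphere. From $\Delta u=u''+2gu'+s\Delta_\sigma u$ and $g^2+g'=m^2+as$, where $g=m\coth r$, we get

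$$
-\sinh^mr\;\Delta u=Tv+sAv,\qquad T=-\partial_r^2+m^2,\quad A=a-\Delta_\sigma . \tag{7}
$$

With the norm and inner product of $L^2(dr\,d\sigma)$, it follows that

$$
\int(\Delta u)^2\,dV=\|Tv\|^2+2\langle Tv,sAv\rangle+\|sAv\|^2 . \tag{8}
$$

We estimate these terms with the one-dimensional Hardy inequalities

$$
\int_0^\infty\frac{f'^2}{r^k}\,dr\ge\frac{(k+1)^2}4\int_0^\infty\frac{f^2}{r^{k+2}}\,dr\qquad(k=0,2). \tag{9}
$$

They hold when $f$ vanishes for large $r$ and $f^2=O(r^{k+2})$ at $0$. To see this, expand $\int r^{-k}\big(f'-\frac{k+1}{2r}f\big)^2dr\ge0$ and integrate the mixed term by parts.

The function $v$ is $r^m$ times a smooth compactly supported function on $[0,\infty)\times\mathbb S^{N-1}$, and $m\ge2$. So $v=O(r^2)$, $v'=O(r)$ and $v''=O(1)$, and the same holds for the angular derivatives of $v$. These bounds justify each use of (9) below and make all boundary terms vanish.

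*The first term.* Apply (9) to $v'$ with $k=0$, and to $v$ with $k=0$ and $k=2$:

$$
\|Tv\|^2=\|v''\|^2+2m^2\|v'\|^2+m^4\|v\|^2\ge\iint\Big(\frac9{16r^4}+\frac{m^2}{2r^2}+m^4\Big)v^2\,dr\,d\sigma . \tag{10}
$$

*The other two terms.* Fix $\sigma$. Let $f(r)$ be either $v(r,\sigma)$ or a component of $\nabla_\sigma v(r,\sigma)$ in an orthonormal basis at $\sigma$, and put $y=f/\sinh r$. Then

$$
f'\,(sf)'=(y'+y\coth r)(y'-y\coth r)=y'^2-(1+s)y^2 .
$$

By (9) for $y$ with $k=0$, and since $r^{-2}\ge s$,

$$
\int_0^\infty(Tf)\,sf\,dr=\int_0^\infty\big(y'^2+(m^2-1-s)y^2\big)dr\ge\int_0^\infty\big(m^2-1-\tfrac34s\big)sf^2\,dr . \tag{11}
$$

Put $E=av^2+|\nabla_\sigma v|^2$. Integration by parts on the sphere gives

$$
\langle Tv,sAv\rangle=a\langle Tv,sv\rangle+\langle T\nabla_\sigma v,\,s\nabla_\sigma v\rangle
$$

and

$$
\int(Av)^2\,d\sigma=\int\big(a^2v^2+2a|\nabla_\sigma v|^2+(\Delta_\sigma v)^2\big)\,d\sigma\ge a\int E\,d\sigma .
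$$

Together with (11), these yield

$$
2\langle Tv,sAv\rangle+\|sAv\|^2\ge\iint\Big(2(m^2-1)s+\big(a-\tfrac32\big)s^2\Big)E\,dr\,d\sigma . \tag{12}
$$

The bracket is positive because $m\ge2$ and $a\ge2$, so we may replace $E$ by $av^2$. Since $v^2\,dr\,d\sigma=u^2\,dV$, inserting (10) and (12) into (8) proves (6).

*Sharpness.* Take $u_L$ from Section 2 with $\chi$ supported in $(1,2)$. Then $v_L=\sqrt r\,\chi(L^{-1}\log r)$ and $v_L''=r^{-3/2}\big(L^{-2}\ddot\chi-\frac14\chi\big)$. By (7), the function

$$
\sinh^mr\;(\Delta u_L+m^2u_L)=v_L''-as\,v_L
$$

is $O(r^{-3/2})$ uniformly in $L$, and it is supported in $\{r>e^L\}$. So $\int(\Delta u_L+m^2u_L)^2\,dV\to0$. By Green's formula and (5),

$$
\begin{aligned}
&\int\Big((\Delta u_L)^2-m^4u_L^2-\frac{m^2u_L^2}{2r^2}\Big)dV\\
&\qquad=\int(\Delta u_L+m^2u_L)^2\,dV+2m^2\int\Big(|\nabla u_L|^2-m^2u_L^2-\frac{u_L^2}{4r^2}\Big)dV\longrightarrow0 .
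\end{aligned}
$$

As before, $\int r^{-2}u_L^2\,dV\to\infty$ and $\int u_L^2\,dV\ge e^{2L}\int r^{-2}u_L^2\,dV$. Hence both $m^2/2$ and $m^4$ are sharp. $\blacksquare$
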